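# Exact Results on the Volumes of Internal Representations in Multilayer Neural Networks with Binary Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Internal representations split the solution space of the binary parity machine into domains. For every real $r>1$ we compute rigorously the exponential growth of the moments, of any real order $s\ge1$, of the sum of the $r$-th powers of their volumes. We deduce an explicit necessary and sufficient condition for the replica free energy of Cocco, Monasson and Zecchina to be the true one. Their formula is exact on an interval beyond $r=1$ at every load below capacity, but it can fail while the predicted number of domains is still exponentially large.

## I. Introduction

A multilayer network can reproduce the same input–output relations with many different states of its hidden units. Each such choice, called an internal representation, is realized by a domain of the weight space. Gardner's method [1] measures only the union of these domains. Monasson, O'Kane and Zecchina [2] separated them by summing their volumes raised to a real power $r$. The resulting free energy $g(r)$ encodes how many domains there are of each size.

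Cocco, Monasson and Zecchina [3] computed $g(r)$ for the binary parity machine [4] by the replica method, taking distinct domains to be uncorrelated. For large domains they kept this solution until the predicted entropy vanishes. For the perceptron, Weigt and Engel [5] then found a local instability of the analogous solution, and Obuchi and Kabashima [6] predicted the real moments of the number of solutions. These calculations rest on an Ansatz and an analytic continuation, and local stability does not exclude a discontinuous transition.

Much has since been proved for the binary perceptron: its capacity [7], its quenched free energy [8] and its teacher–student entropy [9]. In the present language these results concern $r\to0$ and $r\to1$. We know of no rigorous determination of $g(r)$ for $r>1$. The nearest result is Talagrand's formula for the real moments of the Sherrington–Kirkpatrick model [10], which uses a convexity of the interaction that is absent here.

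In this paper we treat all real $r>1$. We prove a formula for the moments of any tree network with binary weights, and use it to decide when the solution of [3] is exact. Our main device is to add weights one at a time, at a fixed number of patterns, until the patterns become a small perturbation. Each step is a cavity interpolation in the manner of [11]. The idea of obtaining concentration at a penalized maximum is Mourrat's [12]. Convexity in a Gaussian covariance has been exploited in other settings [13], and our criterion is analogous to the condensation criterion for sparse models [14].

Section II defines the model and states the results. Section III computes the moments, and Section IV passes from moments to typical samples. Section V describes the phase diagram.

## II. Volumes of the internal representations and their moments

There are $K$ hidden units, each with $n=N/K$ weights $J_{\ell i}=\pm1$, and $P=\lfloor\alpha N\rfloor$ patterns. We put $a=K\alpha$. The inputs $\xi^\mu_{\ell i}$ are independent standard Gaussians, as in the simulations of [3]. The decoder is specified by the nonempty set $\mathcal A\subset\{\pm1\}^K$ of hidden states that give the required output. For the parity machine we may take all outputs equal to $1$, so that $\mathcal A=\{\tau:\prod_\ell\tau_\ell=1\}$.

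With $\theta$ the Heaviside function and $t^\mu_\ell=\xi_\ell^\mu\cdot J_\ell/\sqrt n$, define
$$V_{\mathcal T}=\sum_J\prod_{\ell,\mu}\theta(\tau_\ell^\mu t_\ell^\mu),\qquad Z_r=\sum_{\mathcal T\in\mathcal A^P}V_{\mathcal T}^{\,r},$$
omitting empty domains. We understand $-rg(r)$ as the limit in probability of $N^{-1}\ln Z_r$.

Below, $y,z$ are independent standard Gaussians and $\Phi$ is their distribution function. For $s>0$ put
$$c=\tfrac12r(r-1),\qquad c_1=sc,\qquad c_0=\tfrac12r^2s(s-1).$$
For $0\le k\le h$ let
$$A(t)=\mathbb E_z\big[2e^{-h/2}\cosh(t+\sqrt{h-k}\,z)\big]^r,\qquad \psi_s(h,k)=\ln\mathbb E\,A(\sqrt k\,y)^s .$$
Define $q,p$ by $\partial_h\psi_s=c_1q$ and $\partial_k\psi_s=c_0p$, and by continuity where a coefficient vanishes. By Lemma 1 below these are the mean overlaps within a domain and between domains, so $0\le p\le q<1$. In [3], $q,p,h,k$ are called $q^*,q_0,\hat q^*,\hat q_0$.

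Given fields $x=(h_\ell,k_\ell)_{\ell\le K}$, with overlaps $(q_\ell,p_\ell)$, set $\Psi(x)=\sum_\ell\psi_s(h_\ell,k_\ell)$ and
$$U(t)=\sum_{\tau\in\mathcal A}\prod_\ell\mathbb E_z\,\Phi\Big(\tau_\ell\frac{t_\ell+\sqrt{q_\ell-p_\ell}\,z}{\sqrt{1-q_\ell}}\Big)^r,$$
$$\mathcal F_s(x)=\Psi(x)-x\cdot\nabla\Psi(x)+a\ln\mathbb E\,U^s .$$
Inside expectations, $A$ is evaluated at $\sqrt k\,y$ and $U$ at $(\sqrt{p_\ell}\,y_\ell)_\ell$. These expectations are smooth in $(r,s,x)$ up to the boundary, since Gaussian integration by parts removes the square roots.

**Theorem 1.** *For every decoder, $K\ge1$, $\alpha>0$ and all real $r>1$, $s\ge1$,*
$$\lim_{n\to\infty}\frac1n\ln\mathbb E Z_r^s=\sup_x\mathcal F_s(x).$$
*The lower bound also holds for $r=1$.*

At $s=1$, $\psi_s$ reduces to $\psi(h)=\ln\mathbb E(2\cosh\sqrt h z)^r-rh/2$, and the overlaps are
$$q(h)=\frac{\mathbb E\cosh^r(\sqrt hz)\tanh^2(\sqrt hz)}{\mathbb E\cosh^r(\sqrt hz)},\qquad p(h,k)=\frac{\mathbb E[A'^2/A]}{r^2\,\mathbb EA}.\tag{1}$$
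We shall see that $\psi''>0$. Since $\psi(h)-ch\to\ln2$ as $h\to\infty$, $q(h)$ increases from $0$ to $1$. Let
$$S(q)=\inf_{h\ge0}[\psi(h)-chq],\qquad G(q)=\ln\mathbb E\,\Phi\Big(\sqrt{\tfrac q{1-q}}\,z\Big)^r,\qquad f=S+aG .$$
The function $f$ is continuous on $[0,1]$, with $f(1)=(1-a)\ln2$. For the parity machine, Theorem 1 gives $N^{-1}\ln\mathbb EZ_r\to\phi(r)$, where
$$\phi(r)=\alpha(K-1)\ln2+\max_{[0,1]}f .\tag{2}$$
This is the replica symmetric expression for $-rg(r)$ in [3], with its two branches $q<1$ and $q=1$.

Let $\mathcal M$ be the set of maximizers of $f$. Since $f'(0)>0$, a maximizer $q=q(h)<1$ satisfies
$$h=\frac{aG'(q)}c=\frac a{1-q}\,\frac{\mathbb E\,\Phi^{r-2}\Phi'^2}{\mathbb E\,\Phi^r},\tag{3}$$
with the same argument of $\Phi$ as in $G$.

The question is whether typical samples behave like the average, that is, whether
$$N^{-1}\ln Z_r\to\phi(r)\quad\text{in probability}.\tag{4}$$
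Write $\operatorname{Ent}Y=\mathbb E[\hat Y\ln\hat Y]$ with $\hat Y=Y/\mathbb EY$. Using the overlaps (1), define
$$\Delta(x)=a\operatorname{Ent}U-\sum_\ell\iota(h_\ell,k_\ell),$$
$$\iota(h,k)=\frac{r^2}2kp(h,k)-\operatorname{Ent}A=\frac{r^2}2\int_0^k[p(h,k)-p(h,t)]\,dt .$$
The last equality follows from $\partial_k\mathbb E[A\ln A]=\frac12\mathbb E[A'^2/A]$. We write $\Delta(h,k)$ when all units carry the same fields.

**Theorem 2.** *Consider the parity machine with $K\ge2$, $0<\alpha<1$ and $r>1$.*

*(i) If $1\in\mathcal M$, then (4) holds.*

*(ii) If $\mathcal M=\{q(h)\}$ with $h<\infty$, then (4) holds if and only if*
$$\Delta(h,k)\le0\quad\text{for all }k\in[0,h].\tag{5}$$
*If (5) fails, there is $\gamma>0$ such that $\mathbb P(Z_r\ge e^{N(\phi(r)-\gamma)})\le e^{-\gamma N}$ for large $N$.*

For each $r$ these cases cover all but countably many $\alpha$. Indeed $G$ is strictly increasing, so two maximizers produce a kink in the convex function $a\mapsto\max f$.

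## III. Analytical calculation of the moments

*Smoothing.* We replace $\theta$ by one of the functions
$$\theta^+(t)=\eta+\Phi\big((t+\eta)/\eta^2\big),\qquad\theta^-(t)=\eta+(1-2\eta)\Phi(t/\eta^2),$$
whose logarithms have bounded derivatives of all orders. The first raises $\mathbb EZ_r^s$, because $\theta^+\ge\theta$.

The second lowers it when $r,s\ge1$. To see this, write each input vector as $\pm(\xi+\eta^2\tilde\xi)/\sqrt{1+\eta^4}$, the minus sign having probability $\eta$. Averaging $V_{\mathcal T}$ over the signs and $\tilde\xi$ turns $\theta$ into $\theta^-$, and $Z_r^s$ is a convex function of the volumes.

In $U$, the function $\Phi(t/\sqrt{1-q})$ becomes $\mathbb E\,\theta^\pm(t+\sqrt{1-q}\,z')$. As $\eta\to0$, $\theta^\pm\to\theta$ boundedly and in $L^1$ of the Gaussian measure. Hence $\mathcal F_s$ converges uniformly in $x$, for every $s>0$. It therefore suffices to prove Theorem 1 at fixed $\eta$, on which the constants of this section may depend.

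*An enlarged network.* We keep $P$ fixed but allow $m\ge n$ weights per unit, normalizing $t^\mu_\ell$ by $\sqrt m$. A variable of type $(h,k)$ means $\sqrt k\,y+\sqrt{h-k}\,z$, with fresh $y,z$. We make two additions.

- Each weight receives a factor $\exp(\zeta_{\ell i}J_{\ell i}-h_\ell/2)$, with $\zeta_{\ell i}$ of type $(h_\ell,k_\ell)$.
- Each $t^\mu_\ell$ receives an additive noise of type $(b_{\ell1},b_{\ell0})$, where $0\le b_{\ell0}\le b_{\ell1}\le\eta^4/2$. The width $\eta^2$ in $\theta^\pm$ is reduced to $\sqrt{\eta^4-b_{\ell1}}$.

The factor $e^{-h_\ell/2}$ and the change of width cancel the one-replica terms in Gaussian integration by parts. Set
$$\mathcal Z=\mathbb E_z\sum_{\mathcal T}V_{\mathcal T}^{\,r},\qquad L_m(x,b)=\ln\mathbb E_{\xi,y}\mathcal Z^s .$$
We want $L_n(0,0)$. Without patterns, $L_m$ would equal $m\Psi(x)$.

There is a natural three-stage probability law. Draw a *sample* $(\xi,y)$ with weight $\mathcal Z^s$. Then draw independent *blocks* $\omega=(\mathcal T,z)$ with weight $V_{\mathcal T}^r$. Finally, in each block draw independent *replicas* $J$ according to their contribution to $V_{\mathcal T}$. Let $\nu_1$ and $\nu_0$ denote averages over two replicas in the same block and in independent blocks, respectively.

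*A variance formula.* Let $D=(D_1,D_0)$ be bounded symmetric functions of these two kinds of pairs. Successive conditioning on the sample, the blocks and one replica gives orthogonal decompositions
$$D_1=\bar D_1+e_1(\omega)+d_1(J)+d_1(J')+\tilde D_1(J,J'),$$
$$\begin{aligned}D_0={}&\bar D_0+e_0(\omega)+e_0(\omega')+d_0(J)+d_0(J')\\&+E_0(\omega,\omega')+E_1(J,\omega')+E_1(J',\omega)+E_2(J,J').\end{aligned}$$
Here $\bar D_j$ depends only on the sample. Every other term is centered in each displayed argument: a block given the sample, a replica given its block.

For integers $r,s$, take $s$ blocks of $r$ replicas and let $X$ be the sum of $D_j$ over all pairs. Its mean is $c_1\nu_1(D_1)+c_0\nu_0(D_0)$. Counting how often each orthogonal term occurs, we find its variance, in terms of $L^2$ norms:
$$\begin{aligned}\mathcal V(D)={}&\operatorname{Var}(c_1\bar D_1+c_0\bar D_0)+s\|c\,e_1+(s-1)r^2e_0\|^2\\&+sr\|(r-1)d_1+(s-1)rd_0\|^2+c_1\|\tilde D_1\|^2\\&+c_0\big(r^2\|E_0\|^2+2r\|E_1\|^2+\|E_2\|^2\big).\end{aligned}\tag{6}$$
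We use (6) to define $\mathcal V$ for real $r,s$. It has three immediate properties.

- **(V1)** For $r,s\ge1$, $0\le\mathcal V(D)\le C[\nu_1(D_1^2)+(s-1)\nu_0(D_0^2)]$.
- **(V2)** For $r>1$, $s>0$, $\operatorname{Var}_{\nu_1}D_1\le C\mathcal V(D_1,0)$. If also $s>1$, then $\operatorname{Var}_{\nu_0}D_0\le C\mathcal V(0,D_0)$.
- **(V3)** For $s=1-\epsilon\in[\frac12,1)$, the last line of (6) is nonpositive. Hence $\mathcal V(D)\le C[\nu_1(D_1^2)+\epsilon^2\nu_0(D_0^2)]$, with $C$ depending only on $r$.

Suppose now that a parameter $\lambda$ moves the Gaussian covariances linearly. For a pair of kind $j$, let the covariance of the exponents $\sum\zeta_{\ell i}J_{\ell i}$ move at rate $\Lambda_j(J,J')$. Let that of the $t_\ell^\mu$ move at rate $\Gamma_{\ell j}(J,J')$, with $|\Gamma_{\ell j}|\le\delta$. Variances are either constant or compensated as above. Put
$$u_\ell^\mu=\frac{\partial}{\partial t_\ell^\mu}\ln\theta^\pm(\tau^\mu_\ell t^\mu_\ell),\qquad\hat R_\ell=\frac1m\sum_\mu u_\ell^\mu(J)u_\ell^\mu(J'),$$
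so that $|\hat R_\ell|\le Cn/m$.

**Lemma 1.** *Let $r\ge1$, $s>0$ and $D_j=\Lambda_j+m\sum_\ell\Gamma_{\ell j}\hat R_\ell$. Then*
$$\partial_\lambda L=c_1\nu_1(D_1)+c_0\nu_0(D_0),\qquad\partial_\lambda^2L=\mathcal V(D)+O(P\delta^2).$$

*Proof.* For integers $r,s$, $e^L$ is the Gaussian average of a sum of products $W$ of $rs$ Boltzmann weights. Integration by parts replaces $\partial_\lambda$ by
$$\sum_{\rm pairs}\Big(\Lambda_j+\sum_{\ell,\mu}\Gamma_{\ell j}\frac{\partial^2}{\partial t^\mu_\ell(J)\,\partial t^\mu_\ell(J')}\Big),$$
which multiplies $W$ by $X$. A second differentiation gives $X^2W$, plus terms in which a derivative falls on $X$. These total $O(P\delta^2)W$.

For real $r,s$, integrate by parts directly in $\mathbb E\mathcal Z^s$. Differentiating a power $V^{r-i}$ creates a replica in the same block, with a factor $r-i$. Differentiating $\mathcal Z^{s-i}$ creates a block, with a factor $s-i$. We obtain the same finite list of averages, with coefficients that are polynomials in $r,s$. For any fixed three-stage law, (6) is an identity between these polynomials at integer values. It therefore holds at real values. ∎

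Applied to one weight and no patterns, the lemma identifies $q,p$ as $\nu_1(JJ'),\nu_0(JJ')$. With (V1) and (V2) it also shows that $\Psi$ is convex for $r,s\ge1$, and that $\psi''>0$ for $r>1$.

*Adding one weight to each unit.* Let $R_\ell$ be the overlap of two replicas on the first $m$ weights of unit $\ell$, and let $\sigma_\ell=J_{\ell,m+1}J'_{\ell,m+1}$.

**Lemma 2.** *If $(m+1)x^+=mx+x'$, then*
$$L_{m+1}(x^+,b)-L_m(x,b)-\Psi(x')=-\int_0^1\lambda\,\mathcal V_\lambda(D)\,d\lambda+O(n/m^2),\tag{7}$$
*where $\mathcal V_\lambda$ is computed along the interpolation below,*
$$D_1=\frac m{m+1}\sum_\ell(\sigma_\ell-R_\ell)(\hat R_\ell+h_\ell-h'_\ell),$$
*and $D_0$ is the same expression with $k$ in place of $h$.*

*Proof.* At $\lambda=0$ take the network of size $m$ with fields $x$, together with one extra weight per unit that feels only the fields $x'$. At $\lambda=1$ take the network of size $m+1$ with fields $x^+$. Interpolate the covariances linearly. Then
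$$\Gamma_{\ell j}=\frac{\sigma_\ell-R_\ell}{m+1},\qquad\Lambda_1=\frac m{m+1}\sum_\ell(h_\ell-h'_\ell)(\sigma_\ell-R_\ell),$$
and similarly for $\Lambda_0$. This gives the stated $D$.

At $\lambda=1$ the $m+1$ sites are exchangeable, and $\hat R_\ell$ is invariant under their permutations. Hence $\nu_j(D_j)=0$ and $L'(1)=0$. Therefore $L(1)-L(0)=-\int_0^1\lambda L''\,d\lambda$, and Lemma 1 applies. ∎

*Adding infinitely many weights.* Start from $x_n=0$ and iterate $(m+1)x_{m+1}=mx_m+x'_m$, keeping $n$ and $P$ fixed. Let
$$B(x',x)=\Psi(x')-\Psi(x)-\nabla\Psi(x)\cdot(x'-x).$$

**Lemma 3.** *Let $r\ge1$, $s>0$. Suppose that $x_m-x$ and $x'_m-x$ are $O(1/m)$ at fixed $n$. Then*
$$\lim_{m\to\infty}\Big[L_m(x_m,0)-\sum_{i=n}^{m-1}\Psi(x'_i)\Big]=n\mathcal F_s(x)-\sum_{i\ge n}B(x'_i,x)+O(1).\tag{8}$$

*Proof.* In terms of the three-stage law without patterns,
$$e^{L_m(x_m,0)-m\Psi(x_m)}=\mathbb E_{\rm sample}\mathbb E_\xi\Big(\mathbb E_{\rm block}\sum_{\mathcal T}\Big[\mathbb E_J\prod_{\ell,\mu}\theta^\pm(\tau_\ell^\mu t_\ell^\mu)\Big]^r\Big)^s .$$
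Since $P$ is fixed, both powers act on bounded quantities and can be approximated uniformly by polynomials. The resulting expression is the average of a continuous function of finitely many overlaps.

Without patterns the sites are independent, so these overlaps converge to $q_\ell$ within a block and to $p_\ell$ between blocks. We may thus replace each $t_\ell^\mu$ by $\sqrt{p_\ell}\,y+\sqrt{q_\ell-p_\ell}\,z+\sqrt{1-q_\ell}\,z'$, with one Gaussian for each stage. The expression then factorizes over patterns and equals $(\mathbb EU^s)^P$.

Finally, expand $\Psi$ around $x$ and use $\sum_{i=n}^{m-1}x'_i=mx_m$. This gives
$$m\Psi(x_m)-\sum_{i=n}^{m-1}\Psi(x'_i)\longrightarrow n[\Psi(x)-x\cdot\nabla\Psi(x)]-\sum_{i\ge n}B(x'_i,x).$$
The $O(1)$ in (8) comes from $P=an+O(1)$. ∎

*The lower bound.* Let $r,s\ge1$. Choose $x'_m=x$ for all $m$, so that $x_m=(1-n/m)x$. By (V1), the right side of (7) is at most $Cn/m^2$. Summing over $m$ and using (8), we get $L_n(0,0)\ge n\mathcal F_s(x)-O(1)$ for every $x$.

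*The upper bound.* Let $r>1$. We now choose $x'_m$ so that (7) is almost zero. Put $b^0_\ell=(2n^{-1/3},n^{-1/3})$ and
$$\tilde L_m(x)=\max_b\big[L_m(x,b)-n^{3/2}|b-b^0|^2\big].$$
Since $|\nabla_bL_m|\le Cn$, the maximum is attained within $Cn^{-1/2}$ of $b^0$, hence at an interior point. Moreover $|\tilde L_m(x)-L_m(x,0)|\le Cn^{2/3}$.

At the maximum, $\partial^2L_m/\partial b_{\ell j}^2\le2n^{3/2}$. Lemma 1 and (V2) then give
$$\operatorname{Var}_{\nu_j}\hat R_\ell\le Cn^{3/2}/m^2$$
for $j=1$, and also for $j=0$ when $s>1$. For $s=1$ the kernel $D_0$ plays no role.

At $x_m$ and the maximizing $b$, set $\hat q_\ell=\nu_1(\hat R_\ell)$ and $\hat p_\ell=\nu_0(\hat R_\ell)$. Jensen's inequality gives $0\le\hat p_\ell\le\hat q_\ell$, so we may choose
$$h'_\ell=h_\ell+\hat q_\ell,\qquad k'_\ell=k_\ell+\hat p_\ell .$$

The concentration persists along the interpolation of Lemma 2. Let $F$ be $(\hat R_\ell-\hat q_\ell)^2$ for $j=1$ and $(\hat R_\ell-\hat p_\ell)^2$ for $j=0$. Differentiate $\nu_j(F)$ as in Lemma 1. The terms containing $F$ itself are at most $C\nu_j(F)$, because $D$ is bounded. The other $O(P)$ terms contain a factor $\Gamma=O(1/m)$ and a derivative of $F$, also $O(1/m)$. Gronwall's inequality yields
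$$\nu_j(F)\le Cn^{3/2}/m^2\quad\text{for all }\lambda\in[0,1].\tag{9}$$

Combining (7), (V1) and (9),
$$\tilde L_{m+1}(x_{m+1})\ge\tilde L_m(x_m)+\Psi(x'_m)-Cn^{3/2}/m^2 .$$
Since $x'_m-x_m=O(n/m)$, we have $x_{m+1}-x_m=O(n/m^2)$. Thus $x_m$ has a limit $x$ and Lemma 3 applies. Convexity gives $B\ge0$, and so $L_n(0,0)\le n\mathcal F_s(x)+O(n^{2/3})$. This proves Theorem 1. ∎

## IV. Typical behaviour of the Binary Parity Machine

From now on $\mathcal A$ is the parity decoder and $K\ge2$. We first show that a subexponential probability is enough. The argument adapts Talagrand's estimate on adding constraints [15].

**Lemma 4.** *Let $r\ge1$ and $\phi_0>0$. If $\mathbb P(Z_r\ge e^{N\phi_0})\ge e^{-o(N)}$, then $\mathbb P(Z_r\ge e^{N(\phi_0-\delta)})\to1$ for every $\delta>0$.*

*Proof.* Let $Z^I$ be $Z_r$ with the patterns in $I$ deleted. Deletion merges and enlarges domains, so $Z^I$ increases with $I$. Changing one pattern therefore changes $\min\{|I|:Z^I\ge e^{N\phi_0}\}$ by at most one. By the bounded differences inequality and the hypothesis, this minimum is $o(N)$ with high probability.

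There are $e^{o(N)}$ sets of that size. It thus suffices to fix one set $I$, fix the other patterns so that $Z^I\ge e^{N\phi_0}$, and show that failure has exponentially small conditional probability.

Choose a domain of the reduced system with probability $V^r/Z^I$, then a uniform point in it. The resulting law $Q$ has atoms $V^{r-1}/Z^I\le e^{-N\phi_0/r}$. Let $\Sigma$ be the set of weights that satisfy the patterns in $I$. Each domain is cut into at most $2^{K|I|}$ pieces, so two applications of Jensen's inequality give
$$Z_r\ge2^{-Kr|I|}Q(\Sigma)^rZ^I.\tag{10}$$

Call a set of weight vectors separated if every pair has $1-|R_\ell|\ge\zeta$ in some unit. For small $\zeta>0$, the vectors not separated from a given one have $Q$-mass at most $e^{-N\phi_0/2r}$. Hence $M=\lceil e^{\delta'N}\rceil$ independent draws from $Q$ are separated with high probability if $\delta'<\phi_0/4r$.

We claim that one new pattern rejects all the points of a separated set of size $t$ with probability at most $Ct^{-\gamma}$, for some $\gamma>0$. Each $1-|R_\ell|$ is a pseudometric. Taking maximal $\zeta/2$-nets in all units shows that at least $t^{1/K}$ of the points are $\zeta/2$-separated in one unit. Given the inputs of the other units, their rejection prescribes the signs of $t^{1/K}$ or more Gaussians whose correlations are at most $1-\zeta/2$ in absolute value. By Slepian's inequality this has probability at most $\mathbb E\,\Phi(C_\zeta z)^{t^{1/K}}$. Splitting the expectation at $C_\zeta z=\sqrt{\ln t^{1/K}}$ proves the claim.

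Apply the claim to a random $t$-subset of a separated set $T$. For $t\le|T|$, the surviving set $T'$ satisfies $\mathbb P(|T'|\le|T|/2t)\le2Ct^{-\gamma}$. Thus $|T|/\max(|T'|,\frac12)$ has a bounded moment of order $\gamma/2$. Iterating, the patterns in $I$ reject all of $M$ separated points with probability at most $C^{|I|}M^{-\gamma/2}$.

If $Q(\Sigma)\le1/4M$, then $M$ draws are separated and miss $\Sigma$ with probability at least $\frac12$. Hence $\mathbb P(Q(\Sigma)\le1/4M)\le2C^{|I|}M^{-\gamma/2}$, which is exponentially small. Taking also $\delta'<\delta/2r$ in (10) completes the proof. ∎

*The Gardner volume and part (i).* We have $\mathbb EZ_1=2^{N-P}$. Put $\chi(R)=\frac2\pi\arcsin R$, and let $R_\ell$ be the overlaps of two uniform weight vectors. For $\alpha\le1$, Hölder's inequality gives
$$\frac{\mathbb EZ_1^2}{(\mathbb EZ_1)^2}=\mathbb E\Big(1+\prod_\ell\chi(R_\ell)\Big)^P\le\big[\mathbb E(1+\chi(R_1)^2)^n\big]^K\le(n+1)^K.\tag{11}$$
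The last step uses $\mathbb P(R_1=R)\le e^{-n\mathcal I(R)}$, where $\mathcal I(R)=R^2/2+R^4/12+\cdots$ is the binomial rate function, together with $\ln(1+\chi^2)\le\mathcal I$. We check this inequality for $R\ge0$ in two ranges.

For $\chi\le2/3$, that is $R^2\le3/4$, we have $(e^{\mathcal I}-1)/R^2\ge\frac12+\frac5{24}R^2$. The function $\chi^2/R^2$ is convex in $R^2$, and its endpoint values $4/\pi^2$ and $16/27$ lie below this line.

For $\chi\ge2/3$, put $v=\pi(1-\chi)/4\le\pi/12$. Then $\ln2-\mathcal I$ is the binary entropy of $\sin^2v$, and
$$\ln2-\mathcal I\le v^2\ln(e/v^2)\le v\le\tfrac12(1-\chi^2)\le\ln\frac2{1+\chi^2}.$$

By (11), the Paley–Zygmund inequality and Lemma 4, $N^{-1}\ln Z_1\to(1-\alpha)\ln2$ for $\alpha<1$, as predicted in [4]. The upper bound in (4) always follows from Markov's inequality. If $1\in\mathcal M$, then $\phi(r)=(1-\alpha)\ln2$, and $Z_r\ge Z_1$ proves part (i).

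*Reduction to equal fields.* The heat equation gives
$$\partial_{p_\ell}\operatorname{Ent}U=\frac{\mathbb E[(\partial_\ell U)^2/U]}{2\,\mathbb EU}.\tag{12}$$
The pair $(U,\partial_\ell U)$ is a martingale in each $p_{\ell'}$, and $(u,v)\mapsto v^2/u$ is convex. So (12) is nondecreasing in every $p_{\ell'}$. For the same reason $p(h,k)$ is nondecreasing in $k$, from $0$ to $q(h)$.

It follows that $\Delta$ is supermodular in $(k_1,\dots,k_K)$, so the coordinatewise maximum of two maximizers is a maximizer. When all $h_\ell$ are equal, $\Delta$ is also symmetric, and hence has a maximizer with all $k_\ell$ equal. In case (ii), condition (5) is therefore equivalent to
$$\Delta(x)\le0\quad\text{whenever }q(h_\ell)\in\mathcal M\text{ for all }\ell.\tag{13}$$

*Sufficiency.* We show that (13) implies (4) whenever $1\notin\mathcal M$, even if there are several maximizers. Let $s>1$, and let $x$ have overlaps $(q_\ell,p_\ell)$ at this value of $s$. By convexity, for every $x'$,
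$$\mathcal F_s(x)\le\sum_\ell\big[\psi_s(h'_\ell,k'_\ell)-c_1h'_\ell q_\ell-c_0k'_\ell p_\ell\big]+a\ln\mathbb EU^s.\tag{14}$$
Choose $h'_\ell$ with $q(h'_\ell)=q_\ell$. With $k'_\ell=0$, the right side is $a(K-1)\ln2+\sum_\ell f(q_\ell)+o(1)$, uniformly as $s\downarrow1$. Thus $\mathcal F_s(x)\ge sK\phi$ forces every $q_\ell$ to lie within $o(1)$ of the compact set $\mathcal M\subset(0,1)$.

For such $x$, choose instead $k'_\ell$ with $p(h'_\ell,k'_\ell)=p_\ell$. Use the expansion
$$\ln\mathbb EY^s=s\ln\mathbb EY+(s-1)\operatorname{Ent}Y+O((s-1)^2)\tag{15}$$
for $Y=A$ and $Y=U$. The right side of (14) is then at most $sK\phi+(s-1)\Delta(x')+O((s-1)^2)$. By (13) and continuity, $\sup\mathcal F_s\le sK\phi+o(s-1)$.

Hölder's inequality gives
$$\mathbb P(Z_r\ge\tfrac12\mathbb EZ_r)\ge\big[2^{-s}(\mathbb EZ_r)^s/\mathbb EZ_r^s\big]^{1/(s-1)}.$$
Apply Theorem 1 and then let $s\downarrow1$. This probability is $e^{-o(N)}$, and Lemma 4 gives (4).

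*Necessity.* Suppose that $\mathcal M=\{q(\bar h)\}$ and that $\Delta_0=\Delta(\bar h,\kappa\bar h)>0$ for some $\kappa\in(0,1]$. We bound the moment of order $s=1-\epsilon$. Here constants $C$ are independent of both $\epsilon$ and $\eta$, and we take the limits $n\to\infty$, then $\eta\to0$, at a small fixed $\epsilon$.

By uniqueness of the maximizer, there are $\eta_0,\gamma_0>0$ with the following property. For the activation $\theta^+$ with parameter $\eta_0$,
$$\mathcal F_1(x)\le K\phi-\gamma_0\quad\text{if }\max_\ell h_\ell\ge\bar h+1.\tag{16}$$

We repeat the upper bound construction of Section III with $\theta^+$, making two changes.

First, we stay on the rays $k_\ell=\kappa h_\ell$, taking $h'_\ell=h_\ell+\hat q_\ell$ and $k'_\ell=\kappa h'_\ell$.

Second, if some $h_\ell$ reaches $\bar h+1$, we replace $\eta$ by $\eta_0$ from then on. For small $\eta$ this increases the activation pointwise, so it lowers $\tilde L_m$ by at most $o(n)$. After the switch, $\hat q_\ell\le Cn/m$. Hence the nondecreasing fields $h_{\ell,m}$ have limits $h_{\ell,\infty}\le h_{\max}$, where $h_{\max}$ is independent of $\epsilon$ and $\eta$.

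Estimate (9) remains valid for $j=1$. Moreover $\nu_0(\hat R_\ell^2)\le\nu_1(\hat R_\ell^2)$, by Jensen's inequality applied to the block averages of $u_\ell^\mu u_\ell^{\mu'}$. We can now bound the left side of (7) from below in two ways:

- By (V3), it is at least $-C\epsilon^2|\hat q|^2-O_\eta(n^{3/2}/m^2)$.
- By the first derivative in Lemma 1, it is at least $-C\epsilon|\hat q|-O_\eta(n^{3/4}/m)$.

We use the second bound only when $|\hat q|\ge1/\epsilon$, which requires $m=O_\eta(n)$. All the $O_\eta$ terms then sum to $o(n)$. With $\varrho(t)=\min(\epsilon^2t^2,\epsilon|t|)$, Lemma 3 gives
$$\ln\mathbb EZ_r^s\le n\mathcal F_s(x_\infty)-\sum_mB_m+C\sum_{\ell,m}\varrho(\hat q_{\ell,m})+o(n).\tag{17}$$
Here $B_m=B(x'_m,x_\infty)$, and $\mathcal F_s$ is computed with the final activation.

We show that the $B_m$ absorb the last sum, up to $C\epsilon^2n$. For small $\epsilon$,
$$\sum_\ell\min\big(|h'_{\ell,m}-h_{\ell,\infty}|^2,\ |h'_{\ell,m}-h_{\ell,\infty}|\big)\le CB_m.\tag{18}$$
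For bounded $h'$, this holds because $\psi_s(h,\kappa h)\to\psi(h)$ locally in $C^2$ and $\psi''>0$. For large $h'$, Jensen's inequality gives $\psi_s(h',\kappa h')\ge\frac12rs(rs-1)h'$. This slope tends to $c>\psi'(h_{\max})$ as $\epsilon\to0$, which gives the linear bound.

Fix a unit and drop its index. Put $v_i=h_\infty$ for $0\le i<n$ and $v_i=(h_\infty-h'_i)_+$ for $i\ge n$. Then $v_i\le h_{\max}$ and $0\le h_\infty-h_m\le m^{-1}\sum_{i<m}v_i$. Hardy's inequality and (18) yield
$$\sum_m(h_\infty-h_m)^2\le4\sum_iv_i^2\le Cn+C\sum_mB_m .$$
Since $\hat q_m=(h'_m-h_\infty)+(h_\infty-h_m)$, we obtain
$$\sum_m\varrho(\hat q_m)\le C\epsilon\sum_mB_m+C\epsilon^2n .$$
For small $\epsilon$, (17) therefore becomes
$$n^{-1}\ln\mathbb EZ_r^s\le\mathcal F_s(x_\infty)+C\epsilon^2+o(1).$$

If the switch occurred, (16) gives $\mathcal F_s(x_\infty)\le K\phi-\gamma_0+C\epsilon$. Otherwise all $h_{\ell,\infty}\le\bar h+1$, and letting $\eta\to0$ returns $\mathcal F_s$ to its Heaviside form. On this compact set, (15) gives
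$$\mathcal F_s(x)=s\mathcal F_1(x)-\epsilon\Big[\Delta(x)+\sum_\ell f'(q_\ell)\,\partial_sq_\ell\big|_{s=1}\Big]+O(\epsilon^2).\tag{19}$$
On our rays, $\mathcal F_1$ attains its maximum $K\phi$ only when all $h_\ell=\bar h$. There $f'=0$ and the bracket equals $\Delta_0$.

In both cases, for small $\epsilon$,
$$\limsup_{n\to\infty}n^{-1}\ln\mathbb EZ_r^s\le sK\phi-\epsilon\Delta_0/2 .$$
Markov's inequality completes the proof of Theorem 2. ∎

## V. Phase diagram

Where $\phi$ is differentiable, [3] predicts $e^{N\mathcal N}$ domains of volume $e^{N\phi'(r)}$, with $\mathcal N=\phi-r\phi'$. If (4) holds there, Markov's inequality for $Z_{r\pm\delta}$ shows that domains of this size dominate $Z_r$, so the prediction is correct to exponential order. If (5) fails, such domains are exponentially fewer than predicted. In case (ii), differentiating (2) at its unique maximizer gives
$$\mathcal N=\alpha(K-1)\ln2+\iota(h,h)-a\operatorname{Ent}\Phi^r.\tag{20}$$

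Five consequences follow.

1. **For every $\alpha<1$, the formula is exact on an interval $1\le r\le r_1$ with $r_1>1$.**

   For $r\le2$, (1) gives $1-q(h)\le e^{-h/2}$, while (3) gives $h\ge a/(2\pi\sqrt{1-q^2})$. Hence the maximizers other than $q=1$ have uniformly bounded $h$.

   At $r=1$ and $\alpha=1$, (11) and the lower bound of Theorem 1 give $\mathcal F_s\le0=\mathcal F_1$ for $1\le s\le2$. As $f$ is constant at $r=1$, expansion (19) yields $K\operatorname{Ent}U\le\sum_\ell\iota$. So for $r=1$ and $\alpha<1$, on bounded sets,
   $$\Delta(x)\le-(1-\alpha)\sum_\ell\iota(h_\ell,k_\ell)\le-\gamma\sum_\ell k_\ell^2 .$$
   For every $r$, $\Delta$ and its gradient in $k$ vanish at $k=0$, by (12) and $\sum_{\tau\in\mathcal A}\tau_\ell=0$. Its Hessian is continuous in $r$. Thus, for $r$ near $1$, either $1\in\mathcal M$ or (13) holds.

2. **The frozen phase is confirmed, for $r\le1$ as well.**

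   Uniformly for bounded $h$, we have $f(q(h))=f(1)+(r-1)[f_1(h)+o(1)]$ as $r\downarrow1$, where
   $$f_1(h)=\mathbb E\ln2\cosh(h+\sqrt hz)-\tfrac h2(1+q)+2a\,\mathbb E\,\Phi\ln\Phi .$$
   This is the teacher–student entropy. It is negative for all $h$ when $a$ exceeds a threshold $a_G$, whose published numerical value is $1.245$ [9]. For $K\alpha>a_G$, the bound on $h$ in item 1 shows that $1\in\mathcal M$ on some interval $(1,r_s]$.

   Domains larger than $e^{\delta N}$ hold at most $Z_{r_s}e^{-(r_s-1)\delta N}$ solutions, which is an exponentially small fraction of $Z_1$. Hence $-rg(r)=(1-\alpha)\ln2$ for every real $r\le r_s$. In particular the entropies $\mathcal N_R$ of all domains and $\mathcal N_D$ of the dominant ones both equal $(1-\alpha)\ln2$. For $K=3$ this is the phase found in [3] above $\alpha\simeq0.41$.

3. **The branch $q<1$ is never exact down to zero entropy.**

   At $k=h$, $U$ is a sum over $\tau\in\mathcal A$ of weights $\prod_\ell\Phi(\tau_\ell\sqrt{q/(1-q)}\,y_\ell)^r$. Normalize these weights to a joint law of $(\tau,y)$, and let $\mathcal H$ be the conditional entropy of $\tau$ given $y$. It is strictly positive when $q<1$. We have
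   $$\operatorname{Ent}U=K\operatorname{Ent}\Phi^r-(K-1)\ln2+\mathcal H .$$
   Comparing with (20), $\Delta(h,h)=K(\alpha\mathcal H-\mathcal N)$. In case (ii) the formula therefore fails whenever $\mathcal N<\alpha\mathcal H$.

4. **The local instability of Weigt and Engel implies failure.**

   For small $k$, (1) gives $p\sim[1+(r-1)q]^2k$, and hence $\iota\sim r^2kp/4$. Adding a Gaussian of variance $v$ to one argument of $U$ changes $q$ into $(q+v)/(1+v)$. So at $p=0$ and at the origin,
   $$\partial_\ell^2U/U=2(1-q)G'(q)=r(r-1)h(1-q)/a .$$
   By (12), $\operatorname{Ent}U\ge\frac K4(\partial_\ell^2U/U)^2p^2+o(p^2)$. Thus (5) fails if
   $$(r-1)\,h\,(1-q)\,[1+(r-1)q]>\sqrt a.\tag{21}$$
   This is the stability boundary obtained with replicas for the perceptron in [5].

5. **At small load the formula fails on a range where $\mathcal N>0$.**

   Let $a\to0$ with $r=\pi\beta/(2\sqrt a)$ and $\beta$ fixed. At a maximizer, $S(q)\ge f(0)=r(1-a)\ln2$. Taking $h=1/2r$ in the definition of $S$ gives $S(q)\le r\ln2+1-(r-1)q/4$. Hence $q\to0$. Since $\Phi'/\Phi$ is decreasing and $\Phi^r$ is increasing, (3) then gives $h=O(a)$.

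   Thus $rh\to0$, and dominated convergence in (1) and (3) yields
   $$q\sim h\sim2a/\pi,\qquad p(h,k)=k+o(h),\qquad\operatorname{Ent}\Phi^r\to\beta^2/2 .$$
   The left side of (21) is asymptotic to $\beta\sqrt a$, whereas $\mathcal N/a\to(1-1/K)\ln2-\beta^2/4$. So for
   $$1<\beta<2\sqrt{(1-1/K)\ln2}$$
   and small $a$, the predicted entropy is positive, yet (4) fails wherever the maximizer is unique. This range is nonempty for every $K\ge2$.

## VI. Conclusion

We have determined when the free energy of [3] is exact for $r>1$, apart from countably many loads for each $r$. The formula always holds near $r=1$ and throughout the frozen phase. Elsewhere its validity is decided by the one-variable inequality (5), which replaces the zero-entropy rule used in [3] for large domains.

The results also apply to the binary perceptron. With $K=1$, $\mathcal A=\{1\}$ and $s=1$, Theorem 1 proves the prediction of [6] for all real replica numbers larger than one. With $\mathcal A=\{\pm1\}$ and $\phi=\alpha\ln2+\max f$, the proof of Theorem 2 applies at every load to the cell spectrum of [5]. In that case $Z_1=2^N$, and bounded differences replace Lemma 4, since one pattern changes $\ln Z_r$ by at most $(r-1)\ln2$.

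We have not computed the value of $g(r)$ where (5) fails, nor treated $r<1$ when $K\alpha\le a_G$.
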